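\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
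\newcommand{\osc}{\operatorname{osc}}

\title{Ergodicity and synchronization for fractional stochastic partial differential equations with arbitrarily degenerate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite-dimensional additive noises make fractional reaction--diffusion equations on a bounded domain uniquely ergodic. The noise is $\sum_j\phi_j\,dL_j$, where $L$ is any two-sided L\'evy process, Brownian motion and compound Poisson processes included. In dimension $d\le3$, the only obstruction is an isometry of the domain that changes the sign of every profile $\phi_j$. If there is none, all solutions synchronize exponentially fast, for every polynomial nonlinearity of odd degree at least three with positive leading coefficient. The invariant measure is then unique and exponentially mixing, and the random attractor is one point. If there is one and $L$ is square integrable, the Chafee--Infante equation has at least three invariant measures for suitable parameters. In particular, on a domain without symmetries, a single scalar noise with any nonzero smooth profile is enough, however small its support. In every dimension the same dichotomy holds with an explicit moment condition in place of the isometry. The mechanism is nonlocal, and the result is false for the classical Laplacian.
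\end{abstract}

\section{Introduction}

We study the long-time behaviour of the problem
\begin{equation}\label{eq}
\begin{cases}
du+(-\Delta)^\gamma u\,dt+f(u)\,dt=\sum_{j=1}^m\phi_j\,dL_j(t)&\text{in }\OO\times(0,\infty),\\
u=0&\text{in }(\R^d\setminus\OO)\times(0,\infty),\\
u(0)=u_0&\text{in }\OO.
\end{cases}
\end{equation}
Here $\OO\subset\R^d$, $d\ge1$, is a bounded open set with smooth boundary, not necessarily connected, and $\gamma\in(0,1)$. The function $f$ is a polynomial of odd degree, $L=(L_1,\dots,L_m)$ is a L\'evy process, and the $\phi_j$ are fixed profiles.

The model case is the Chafee--Infante nonlinearity $f(u)=\theta(u^3-u)$. Once $\theta$ exceeds the first eigenvalue, the deterministic equation has two stable equilibria, and one asks whether the noise merges them into a single statistical state. Xu, Caraballo and Valero \cite{XCV} studied weak mean attractors, invariant measures and large deviations for such equations, also with multiplicative noise. Their proof of ergodicity needs a drift so dissipative that any two solutions contract, so it does not reach this regime. A condition of the same kind is imposed in the recent work \cite{WY} on large deviations of invariant measures.

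For the classical Laplacian and Gaussian noise, several sufficient conditions are known. A rich enough additive noise collapses the Chafee--Infante attractor to a point \cite{CCLR}; see \cite{CS,FGS} for general order-preserving systems. Hairer and Mattingly \cite{HM} treat finitely many profiles under a bracket condition. Butkovsky and Scheutzow \cite{BS} obtain exponential mixing on the torus when a linear combination of the profiles is strictly positive. Liu, Xiang and Zhang \cite{LXZ} obtain it for the Allen--Cahn equation with localized white noise. For jump noise, non-degenerate forcing is treated in \cite{WYZZ}, and Peng, Zhai and Zhang \cite{PZZ} prove unique ergodicity of the Navier--Stokes equations forced on a few modes by a subordinated Brownian motion. We know of no earlier result that decides the question for an arbitrary profile.

The fractional Laplacian gives reason to expect such a result, because data on a small set influence the whole domain in a very flexible way \cite{DSV,GSU}. Those works concern linear equations with data in an infinite-dimensional space. In \eqref{eq} there may be only one forced direction.

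Our first goal is to prove exponential synchronization for \eqref{eq}, for all $f$ and all two-sided $L$, under one condition on $\OO$ and the $\phi_j$ (Theorem \ref{thm:mix}). The condition does not involve $\gamma$, $f$ or $L$, and no moment of $L$ is needed. Our second goal is to show that the condition is necessary (Theorem \ref{thm:conv}) and to identify it. For $d\le3$ it says exactly that no isometry of $\OO$ reverses the sign of the noise (Theorem \ref{thm:geo}).

Our third goal, on which the first two rest, is to find the directions in which the noise can move the solution in a short time. Large kicks produce all odd functions of the profiles, by the scaling method of \cite{AS,GHM}. The new step is to hold the solution at a very large value on a thin layer. This moves it, in the whole domain, by a single layer potential of the kernel $|x|^{-d-2\gamma}$. The singularity of the kernel then shows that the space of available directions is invariant under the \emph{classical} Laplacian, and hence under all radial convolutions. This rigidity leaves only two possibilities: either the constants are available, or every available direction has mean zero. In the first case we conclude by the splitting argument for monotone Markov processes \cite{DF,BS}.

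We treat scalar equations with additive, finite-dimensional, two-sided noise. The multiplicative noise of \cite{XCV} is not covered, and our rates are not explicit.

The paper is organized as follows. Section \ref{s2} contains the assumptions and the main results, and Section \ref{s3} the pathwise estimates. The available directions are analysed in Section \ref{s4}. Section \ref{s5} deals with invariant measures and attractors, and Section \ref{s6} with symmetries. Section \ref{s7} illustrates the results on the Chafee--Infante equation. An appendix proves the facts we need about L\'evy processes.

\section{Preliminaries}\label{s2}

\subsection{Fractional setting}

Let $k(x)=C(d,\gamma)|x|^{-d-2\gamma}$, normalized so that
\[
(-\Delta)^\gamma w(x)=\mathrm{p.v.}\int_{\R^d}(w(x)-w(y))\,k(x-y)\,dy
\]
has symbol $|\xi|^{2\gamma}$. Functions on $\OO$ are extended by zero in convolutions. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\OO)$, and $(\cdot,\cdot)$ for the inner product of $\hh=L^2$. Let $\vv$ be the space of functions in $H^\gamma(\R^d)$ that vanish outside $\OO$. Let $A$ be the self-adjoint operator in $\hh$ associated with the form $\frac12\iint(w(x)-w(y))^2k(x-y)\,dx\,dy$ on $\vv$. If $w\in C_c^\infty(\OO)$, then $Aw$ is bounded, and $Aw=-k*w$ outside $\supp w$.

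The semigroup $T(t)=e^{-tA}$ is positive and contractive on every $L^q$. The eigenvalues of $A$ are $0<\lambda_1<\lambda_2\le\cdots$, and the first eigenfunction $e_1$ is positive. Put $\delta(x)=\operatorname{dist}(x,\partial\OO)$. By \cite{CKS}, for $t\le1$ the kernel of $T(t)$ is comparable to
\[
\big(1\wedge t^{-1/2}\delta(x)^\gamma\big)\big(1\wedge t^{-1/2}\delta(y)^\gamma\big)\big(t^{-d/2\gamma}\wedge t|x-y|^{-d-2\gamma}\big).
\]
Consequently $T(t)$ maps $L^1$ into $L^\infty$ for $t>0$, and
\begin{equation}\label{hk}
|T(1)w|\le C\|w\|_1\,\delta^\gamma,\qquad T(1)1\ge C^{-1}\delta^\gamma,\qquad\int_0^\infty T(t)1\,dt\le C\delta^\gamma.
\end{equation}

\subsection{Stochastic setting and assumptions}

Let $\Sigma$ be the Gaussian covariance of $L$ and $\nu$ its L\'evy measure. The drift of $L$ is arbitrary. We assume throughout:
\begin{enumerate}
\item[(H1)] $f$ is a polynomial of odd degree $p\ge3$ with leading coefficient $f_0>0$.
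\item[(H2)] $\phi_j\in C^\infty(\OO)\cap D(A)$ and $A\phi_j\in L^\infty$ for $j=1,\dots,m$.
\item[(H3)] $L$ is \emph{two-sided}: for each $\xi\in\R^m\setminus\{0\}$, either $\Sigma\xi\ne0$ or $\nu\{z:\xi\cdot z>0\}>0$.
\end{enumerate}
By (H1), there are $c_0,\kappa>0$ such that
\begin{equation}\label{mono}
f(s)-f(s')\ge c_0(s-s')^p-\kappa(s-s'),\qquad s\ge s'.
\end{equation}
Assumption (H2) holds for all functions in $C_c^\infty(\OO)$ and for all eigenfunctions of $A$. By \eqref{hk}, it implies $|\phi_j|\le C\delta^\gamma$. For $m=1$, (H3) says that $L$ has a Brownian part or has jumps of both signs.

We write $Qz=\sum_jz_j\phi_j$. Let $\Gamma$ be the closed additive semigroup generated by $\supp\nu$ and the range of $\Sigma$. The next lemma is proved in the appendix. Its last part goes back to Simon \cite{Si}.

\begin{lemma}\label{lem:levy}
\begin{enumerate}
\item[(i)] $\Gamma$ is a group, and it spans $\R^m$.
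\item[(ii)] For $z\in\Gamma$ and $\eps>0$, there is $R$ such that $\PP(|L(t)-z|<\eps,\ \sup_{[0,t]}|L|\le R)>0$ for all small $t>0$.
\item[(iii)] There is $a_*\in\R^m$ such that $\PP(\sup_{t\le T}|L(t)-a_*t|<\eps)>0$ for all $T,\eps>0$.
\end{enumerate}
\end{lemma}

\subsection{Main results}

For $n\ge0$, define
\[
K_nw(x)=\int_\OO|x-y|^{2n}w(y)\,dy,
\]
and use the same notation for compactly supported measures. If $K_nw=0$ for all $n$, then $e^{-|\cdot|^2}*w=0$, and so $w=0$.

\begin{definition}
Let $\cE$ be the smallest linear space of functions on $\OO$ that contains $\phi_1,\dots,\phi_m$ and is closed under products of three elements and under all the operators $K_n$. The noise is \emph{balanced} if every element of $\cE$ has integral zero over $\OO$. Equivalently, $1\notin\cE$.

A \emph{symmetry} is a pair $(\sigma,\epsilon)$, where $\sigma$ is an isometry of $\R^d$ with $\sigma\OO=\OO$, $\epsilon=\pm1$, and $\phi_j\circ\sigma=\epsilon\phi_j$ for all $j$. It is \emph{sign-reversing} if $\epsilon=-1$.
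\end{definition}

We write $u(t;u_0)$ for the solution of \eqref{eq} and $\mathsf P_t$ for its transition semigroup on $\hh$. After extending $L$ to the whole time axis, $u(t;s,u_0)$ denotes the solution started at time $s$.

\begin{theorem}[Main Theorem]\label{thm:mix}
Suppose that the noise is not balanced. Then there are $C,c>0$ such that
\begin{equation}\label{sync}
\E\sup_{u_0,u_0'\in\hh}\|u(t;u_0)-u(t;u_0')\|_\infty\le Ce^{-ct},\qquad t\ge1.
\end{equation}
There is a stationary solution $u_*$ with
\[
\E\sup_{u_0\in\hh}\|u(t;s,u_0)-u_*(t)\|_\infty\le Ce^{-c(t-s)},\qquad t\ge s+1,
\]
so the random attractor is the single point $u_*(0)$. Its law $\mu$ is the only invariant probability measure. For every bounded Lipschitz function $\varphi$ on $\hh$,
\[
\sup_{u_0\in\hh}\Big|\mathsf P_t\varphi(u_0)-\int\varphi\,d\mu\Big|\le C\operatorname{Lip}(\varphi)\,e^{-ct},\qquad t\ge1.
\]
\end{theorem}

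\begin{theorem}\label{thm:conv}
Suppose that the noise is balanced and $\E|L(1)|^2<\infty$. Let $f(u)=\theta(u^3-u)$ with $\lambda_1<\theta<\lambda_2$, and replace $L$ by $\eps L$. If $\eps>0$ is small, then \eqref{eq} has at least three invariant probability measures.
\end{theorem}

Dividing $u$ by $\eps$ moves the small parameter from the noise to $f$. Hence, for square-integrable $L$, \emph{problem \eqref{eq} is uniquely ergodic for every $f$ if and only if the noise is not balanced.}

\begin{theorem}\label{thm:geo}
Suppose that $d\le3$, or that the matrix $M=\int_\OO(x-x_0)(x-x_0)^{\top}dx$ has simple eigenvalues, where $x_0$ is the centroid of $\OO$.
\begin{enumerate}
\item[(i)] The noise is balanced if and only if it has a sign-reversing symmetry.
\item[(ii)] Suppose that $(\mathrm{id},1)$ is the only symmetry. Then for all $u_0,u_1\in L^\infty$ and $\eps>0$, there is $t\in(0,\eps)$ with $\PP(\|u(t;u_0)-u_1\|_1<\eps)>0$. Moreover, $\supp\mu=\hh$.
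\end{enumerate}
\end{theorem}

The geometric assumption in Theorem \ref{thm:geo} cannot simply be dropped; see Remark \ref{rem:six}.

\section{Well-posedness and pathwise estimates}\label{s3}

Let $u_0\in L^\infty$, let $g$ be a bounded function of $(t,x)$, and let $\ell$ be a c\`adl\`ag path in $\R^m$ with $\ell(0)=0$. A \emph{solution with forcing $g$ and path $\ell$} is a function $u=v+Q\ell$, bounded on bounded time intervals, such that
\begin{equation}\label{mild}
v(t)=T(t)u_0+\int_0^tT(t-s)\big(g-f(v+Q\ell)-AQ\ell\big)(s)\,ds.
\end{equation}
Problem \eqref{eq} is the case $g=0$, $\ell=L$. When $g=0$ and $\ell=0$, we write $u(t)=\Phi_tu_0$. All our estimates come from the following form of Kato's inequality.

\begin{lemma}\label{lem:kato}
Let $\rho$ be a bounded mild solution of $\rho_t+A\rho=G$, with $G$ bounded. Let $r(t)\ge0$ be absolutely continuous, and let $0\le\chi\in D(A)$. Then, for a.e.\ $t$,
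\[
\frac d{dt}\big((\rho-r)^+,\chi\big)+\big((\rho-r)^+,A\chi\big)\le\big(1_{\{\rho>r\}}(G-r'),\chi\big).
\]
In particular, if $\rho\le r$ initially and $G-r'\le C(\rho-r)$ on $\{\rho>r\}$, then $\rho\le r$ at all later times.
\end{lemma}

\begin{proof}
By maximal regularity, $\rho_t$ and $A\rho$ are locally square integrable for $t>0$. Since $T(h)1\le1$, we have $T(h)\rho\le r+T(h)(\rho-r)^+$. Therefore
\[
1_{\{\rho>r\}}(\rho-T(h)\rho)\ge(\rho-r)^+-T(h)(\rho-r)^+.
\]
Pair this with $\chi$, divide by $h$, let $h\to0$, and use the chain rule. For the last assertion, take $\chi=e_1$.
\end{proof}

\begin{theorem}\label{thm:wp}
Equation \eqref{mild} has a unique global solution. Let $u,u'$ be solutions with data $(u_0,g,\ell)$ and $(u_0',g',\ell')$, and put $\rho=u-u'$.
\begin{enumerate}
\item[(a)] If $\ell=\ell'$, then
\[
\rho^+(t)\le e^{\kappa t}T(t)\rho^+(0)+\int_0^te^{\kappa(t-s)}T(t-s)(g-g')^+ds.
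\]
\item[(b)] If $\ell=\ell'$ and $g=g'$, then $\|\rho(t)\|_\infty\le C(1+t^{-1/2})$, where $C$ depends only on $f$.
\item[(c)] If $\ell=\ell'$ and $0\le\chi\in C_c^\infty(\OO)$, then
\[
\int\chi|\rho(t)|\le e^{\kappa t}\Big(\int\chi|\rho(0)|+\int_0^t\!\!\int\big(\chi|g-g'|+|A\chi|\,|\rho|\big)\Big).
\]
\item[(d)] If $u_0=u_0'$, $g=g'=0$, and $u_0,\ell,\ell'$ are bounded by $R$, then
\[
|\rho(t)|\le C_{R,t}\,\sup_{[0,t]}|\ell-\ell'|\;\delta^\gamma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Picard iteration in $L^\infty$ gives a unique local solution. Lemma \ref{lem:kato}, applied to $\pm v$ with a large constant $r$, bounds it in terms of $\|u_0\|_\infty$, $\|g\|_\infty$ and $\sup|\ell|$. So it is global.

If $\ell=\ell'$, then $\rho_t+A\rho=G$, and by \eqref{mono}, $G\le g-g'+\kappa\rho-c_0\rho^p$ on $\{\rho>0\}$. We apply Lemma \ref{lem:kato} three times. Taking $r=0$ and the time-dependent test function $T(t-s)\chi$ gives (a). Taking $r=C(1+t^{-1/2})$ gives (b), because $p\ge3$. Taking $r=0$, for both $\rho$ and $-\rho$, gives (c).

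For (d), put $\eta=\sup|\ell-\ell'|$. Gronwall's lemma gives $\|v-v'\|_\infty\le C\eta$, so the integrands in \eqref{mild} differ by at most $C\eta$. Now use the last estimate in \eqref{hk} and $|\phi_j|\le C\delta^\gamma$.
\end{proof}

By (a), the solution map of \eqref{eq} preserves order and is Lipschitz, with constant $e^{\kappa t}$, in $L^1$ and in $\hh$. It therefore extends to a continuous cocycle on $\hh$, which gives the usual variational solution. Applying (b) with $u_0'=0$, we obtain
\begin{equation}\label{univ}
\|u(t)\|_\infty\le C_R\,t^{-1/2}\qquad\text{for all }u_0\in\hh,\text{ if }0<t\le1,\ g=0\text{ and }\sup_{[0,t]}|\ell|\le R.
\end{equation}

\section{Controllable directions}\label{s4}

For $u_0\in L^\infty$, let $\cR_t(u_0)$ be the set of states obtained from $u_0$ by finitely many \emph{kicks} $u\mapsto u+Qz$, $z\in\Gamma$, and free flows $\Phi_h$, of total duration at most $t$.

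\begin{definition}
Let $D\subset\OO$ be open. A function $w\in L^1_{\rm loc}(D)$ is \emph{realizable in $D$} if, for every $u_0\in L^\infty$, every compact $K\subset D$ and every $\eps>0$, there is $u_1\in\cR_\eps(u_0)$ with $\|u_1-u_0-w\|_{L^1(K)}<\eps$. We denote by $\G(D)$ the set of $w$ all of whose real multiples are realizable in $D$, and we put $\G=\G(\OO)\cap L^\infty$.
\end{definition}

Nothing is required of $u_1$ outside $K$. Sums and $L^1_{\rm loc}(D)$-limits of realizable functions are realizable. Hence $\G(D)$ is a closed linear subspace of $L^1_{\rm loc}(D)$, and $\G$ is closed under bounded a.e.\ convergence.

\subsection{Three ways to produce directions}

\begin{lemma}\label{lem:odd}
\begin{enumerate}
\item[(i)] If $w\in C^\infty(D)$ and $\pm w$ are realizable in $D$, then $w^p\in\G(D)$.
\item[(ii)] If $w_1,\dots,w_n\in\G(D)\cap C^\infty(D)$ and $F:\R^n\to\R$ is continuous and odd, then $F(w_1,\dots,w_n)\in\G(D)$.
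\item[(iii)] $\phi_1,\dots,\phi_m\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $u_0,K,\eps$ and $s>0$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Choose $w'\in C_c^\infty(D)$ equal to $w$ on $\supp\chi$, and $u_0'\in C_c^\infty(\OO)$ with $\|u_0-u_0'\|_1<\eps$. For a large integer $\lambda$, take $u_1\in\cR_\eps(u_0)$ with $\int\chi|u_1-u_0-\lambda w|<\eps$.

Put $t_\lambda=s\lambda^{-p}/f_0$. On $[0,t_\lambda]$, the function
\[
u'(t)=u_0'+\lambda w'-tf_0\lambda^p(w')^p
\]
is a solution with path $0$ and with a forcing that is $O(\lambda^{p-1})$. By \eqref{univ}, $\|\Phi_tu_1-u'(t)\|_\infty\le C(t^{-1/2}+\lambda)$, with $C$ independent of $u_1$. Theorem \ref{thm:wp}(c) then gives, for large $\lambda$,
\[
\int\chi\,\big|\Phi_{t_\lambda}u_1-u_0'-\lambda w+sw^p\big|\le3\eps.
\]
Realizing $-\lambda w$ next, we see that $-sw^p$ is realizable. Since $p$ is odd, starting from $-w$ gives $sw^p$.

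(ii) By (i) and polarization, $\G(D)\cap C^\infty(D)$ is closed under products of $p$ elements. It thus contains every monomial in $w_1,\dots,w_n$ whose degree is congruent to $1$ modulo $p-1$. The monomials on $\R^n$ of degree divisible by $p-1$ span an algebra of even functions that separates the points of $\R^n/\{\pm1\}$. By the Stone--Weierstrass theorem, this algebra is locally uniformly dense in the even continuous functions. Every odd polynomial is a sum of coordinates times even polynomials, and $F$ is a locally uniform limit of odd polynomials. This proves (ii).

(iii) For $z\in\Gamma$, the functions $\pm Qz$ are realizable in $\OO$, since $\Gamma$ is a group. So $(Qz)^p\in\G$ by (i), and $Qz\in\G$ by (ii). Finally, $\Gamma$ spans $\R^m$.
\end{proof}

The next lemma says that errors near a hypersurface are erased by the absorption. It is in the spirit of the removability theorem of Brezis and Friedman \cite{BF}.

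\begin{lemma}\label{lem:rem}
Let $Z\subset\Ob$ be a closed, possibly empty, set whose $r$-neighbourhood has measure $O(r)$. Let $w\in\G(\OO\setminus Z)$ be bounded. Then, for all $u_0\in L^\infty$ and $\eps>0$, the state $u_0+w$ lies in the $L^1(\OO)$-closure of $\cR_\eps(u_0)$. In particular, $w\in\G$.
\end{lemma}

\begin{proof}
Mollify, at scale $r$, the indicator of $\{x\in\OO:\operatorname{dist}(x,Z\cup\partial\OO)>2r\}$. This gives $\chi\in C_c^\infty(\OO\setminus Z)$ with $0\le\chi\le1$, $\|1-\chi\|_1\le Cr$ and $\|D^2\chi\|_1\le C/r$. Estimating second differences of $\chi$, we find
\[
r\|A\chi\|_1\le C\int_{\R^d}\min(r,|h|^2)\,k(h)\,dh\longrightarrow0\qquad\text{as }r\to0.
\]
Let $\eta>0$. Take $u_1\in\cR_{\eps/2}(u_0)$ with $\int\chi|u_1-u_0-w|<\eta$, and put $\rho(t)=\Phi_tu_1-\Phi_t(u_0+w)$. By Theorem \ref{thm:wp}(b) and (c), for $t\le1$,
\[
\|\rho(t)\|_1\le\int\chi|\rho(t)|+\|1-\chi\|_1\|\rho(t)\|_\infty\le C\big(\eta+t^{1/2}\|A\chi\|_1+rt^{-1/2}\big).
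\]
With $t=(r/\eta)^2$, the right-hand side tends to $2C\eta$ as $r\to0$. Also $t\to0$, so $\Phi_t(u_0+w)\to u_0+w$ in $L^1$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

Nonlocality enters through the following lemma.

\begin{lemma}\label{lem:hold}
Suppose that $w$ and $w^p$ belong to $\G$, and that $w=0$ outside a closed set $Z$. Then $k*w\in\G(\OO\setminus Z)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $g\in\G$, and let $u$ be the solution with constant forcing $g$ and path $0$. We claim that $u(t)$ lies in the $L^1$-closure of $\cR_{2t}(u_0)$.

For $s\le t$, the functions $u(s+h)$ and $\Phi_hu(s)$ are uniformly bounded, and they differ by $O(h)$ in $L^1$ by Theorem \ref{thm:wp}(a). So \eqref{mild} gives
\[
u(s+h)=\Phi_hu(s)+hg+o(h)\qquad\text{in }L^1,\text{ uniformly in }s.
\]
Take $h=t/n$. Alternate $n$ times the flow $\Phi_h$ with a realization of $hg$ of duration at most $h$ and $L^1$-error at most $h^2$, which exists by Lemma \ref{lem:rem}. Since $\Phi_h$ is $e^{\kappa h}$-Lipschitz in $L^1$, the total error tends to zero as $n\to\infty$.

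\textbf{Step 2.} Let $u_\lambda$ be the solution starting from $u_0$ with forcing $g=f_0\lambda^pw^p$ and path $0$. We show that
\begin{equation}\label{avg}
\int_0^{1/\lambda}\|u_\lambda(t)-\lambda w\|_1\,dt\longrightarrow0\qquad\text{as }\lambda\to\infty.
\end{equation}
By Lemma \ref{lem:kato} with $r=C\lambda$, the function $U=u_\lambda/\lambda$ is bounded uniformly in $\lambda\ge1$. It satisfies
\[
U_t+AU+f_0\lambda^{p-1}(U^p-w^p)=O(\lambda^{p-2}).
\]
Let $w'\in C_c^\infty(\OO)$. Multiply by $U-w'$, use $(AU,U-w')\ge-(U,Aw')$, and integrate over $(0,1/\lambda)$. Since $p\ge3$, this gives
\[
\lambda\int_0^{1/\lambda}\!\!\int_\OO(U^p-w^p)(U-w')\le C_{w'}\lambda^{-1}.
\]
Now $(U^p-w^p)(U-w)\ge c|U-w|^{p+1}$. Hence
\[
\limsup_{\lambda\to\infty}\ \lambda\int_0^{1/\lambda}\|U-w\|_{p+1}^{p+1}\,dt\le C\|w-w'\|_1,
\]
with $C$ independent of $w'$. Letting $w'\to w$ proves \eqref{avg}.

\textbf{Step 3.} Let $\chi\in C_c^\infty(\OO\setminus Z)$ with $0\le\chi\le1$. Approximate $w$ in $L^1$ by functions $w'\in C_c^\infty(\OO)$ vanishing on a fixed neighbourhood of $\supp\chi$. Approximate $u_0$ in $L^1$ by $u_0'\in C_c^\infty(\OO)$. Choose $W\in C_c^\infty(\OO)$ equal to $k*w'$ on $\supp\chi$, and put
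\[
u'(t)=u_0'+\lambda w'+\lambda tW,\qquad0\le t\le1/\lambda.
\]
On $\supp\chi$ we have $g=0$, $w'=0$ and $W+Aw'=0$. So the forcing $u'_t+Au'+f(u')$ is bounded there, uniformly in $\lambda$. By Theorem \ref{thm:wp}(c) and \eqref{avg},
\[
\limsup_{\lambda\to\infty}\int\chi\,\big|u_\lambda(1/\lambda)-u_0'-k*w'\big|\le\|u_0-u_0'\|_1+\|A\chi\|_\infty\|w-w'\|_1.
\]
Thus $\chi u_\lambda(1/\lambda)\to\chi(u_0+k*w)$ in $L^1$. By Step 1, $k*w$ is realizable in $\OO\setminus Z$. The same argument applies to every multiple of $w$.
\end{proof}

\subsection{Rigidity of the space of directions}

Define
\[
\cS=\G\cap C^\infty(\Ob),\qquad\cB=\{b\in C^\infty(\Ob):b\cS\subset\cS\}.
\]
By Lemma \ref{lem:odd}, $\cS$ is closed under odd smooth functions of finitely many of its elements. It contains $F(\phi_j)\in C_c^\infty(\OO)$ whenever $F$ is odd, smooth, and zero near the origin.

The set $\cB$ is an algebra that contains $1$ and all products of two elements of $\cS$. Let $b\in\cB$ and $w\in\cS$. By polynomial approximation and bounded convergence, $\beta(b)w\in\G$ whenever $\beta$ is continuous or is the indicator of an interval. In particular, $\beta(b)\in\cB$ when $\beta$ is smooth.

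\begin{theorem}\label{thm:rigid}
Suppose that some $\phi_j$ is nonzero. Then $\cS$ contains a function $v_0$ that is nonzero a.e. Moreover, for all $w\in\cS$, $b,b'\in\cB$ and $n\ge0$,
\begin{gather}
\nabla b\cdot\nabla b',\ \Delta b\in\cB,\qquad\nabla b\cdot\nabla w,\ \Delta w\in\cS,\label{diff}\\
K_nw\in\cS,\qquad K_n1\in\cB.\label{rad}
\end{gather}
Finally, $\cE\subset\G$.
\end{theorem}

\begin{proof}
We divide the proof into five steps.

\textbf{Step 1. Single layer potentials.} Let $w\in\cS$ and $b\in\cB$. Call $c\in\R$ \emph{regular} if it is a regular value both of $b$ on $\Ob$ and of $b|_{\partial\OO}$. By Sard's theorem, the regular values form an open set of full measure. For regular $c$, put
\[
Z_c=\{x\in\Ob:b(x)=c\},\qquad\omega_c=\frac w{|\nabla b|}\,\mathcal H^{d-1}|_{Z_c},\qquad U_c=k*\omega_c.
\]
The measure $\omega_c$ depends weakly continuously on $c$. The set $Z_c$ satisfies the hypothesis of Lemma \ref{lem:rem}, and $U_c$ is real analytic on $\R^d\setminus Z_c$.

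The functions $w_r=(2r)^{-1}1_{\{|b-c|<r\}}w$ and their $p$-th powers belong to $\G$. By the coarea formula, $k*w_r\to U_c$ locally uniformly off $Z_c$ as $r\to0$. Lemma \ref{lem:hold} therefore gives
\begin{equation}\label{layer}
U_c\in\G(\OO\setminus Z_c).
\end{equation}

\textbf{Step 2. Removing the singular set.} First take $w=F(\phi_j)\in C_c^\infty(\OO)$, not identically zero, with $b=w^2$ and a regular $c\in(0,\max b)$. Near each point of $Z_c$ the density of $\omega_c$ has a strict sign, so $|U_c|\to\infty$ at $Z_c$. Every component of $\R^d\setminus Z_c$ has boundary points in $Z_c$. By analyticity, $U_c\ne0$ a.e. Put
\[
v_0=\exp\big(-(w^2-c)^{-2}\big)\,U_c.
\]
This is an odd continuous function of $(w,U_c)$. It extends smoothly across $Z_c$, because the derivatives of $U_c$ grow only like negative powers of the distance to $Z_c$. By \eqref{layer} and Lemmas \ref{lem:odd} and \ref{lem:rem}, $v_0\in\cS$.

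The function $v_0$ allows us to divide:
\begin{equation}\label{div}
h\in C^\infty(\Ob),\quad v_0^2h\in\cS\quad\Longrightarrow\quad h\in\cS.
\end{equation}
Indeed, $(\eta+v_0^2)^{-1}v_0^2h$ belongs to $\cS$ and converges boundedly a.e.\ to $h$ as $\eta\to0$.

Now let $w,b,c$ be arbitrary as in Step 1, and let $\beta$ be smooth and zero near $c$. The product of $v_0$, $\beta(b)v_0$ and $U_c$ belongs to $\G(\OO\setminus Z_c)$ and is smooth on $\Ob$. By Lemma \ref{lem:rem} and \eqref{div},
\begin{equation}\label{cut}
\beta(b)U_c\in\cS.
\end{equation}

\textbf{Step 3. Proof of \eqref{diff}.} Let $0\le\beta\le1$ be smooth, with compact support in the set of regular values of $b$, and put $\tilde w=\beta(b)w$. For a bounded smooth function $F$ with $F(s)=O(s^2)$ at zero, define
\[
I^F_\lambda(x)=\int_\OO F\big(\lambda(b(y)-b(x))\big)\,\tilde w(y)\,k(x-y)\,dy.
\]
If $F$ vanishes near zero, the coarea formula gives $I_\lambda^F=\int F(\lambda(c-b))\beta(c)U_c\,dc$, and this belongs to $\G$ by \eqref{cut}. For general $F$, cut it off near zero and use dominated convergence, which applies because $\min(1,|h|^2)k(h)$ is integrable. So $I_\lambda^F\in\G$ in all cases.

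We let $\lambda\to\infty$ and use the standard expansion of a pseudodifferential operator on an oscillating function \cite[Ch.~VIII, \S7]{Ta}. Let $a\in C_c^\infty(\OO)$ with $\nabla b\ne0$ on $\supp a$, and put $V=|\nabla b|^{2\gamma-2}\nabla b$. Then, locally uniformly in $\OO$,
\begin{equation}\label{wkb}
e^{-i\lambda b}(-\Delta)^\gamma(e^{i\lambda b}a)=\lambda^{2\gamma}|\nabla b|^{2\gamma}a-i\gamma\lambda^{2\gamma-1}\big(2V\cdot\nabla a+a\operatorname{div}V\big)+O(\lambda^{2\gamma-2}).
\end{equation}
The singularity of the symbol at $\xi=0$ contributes $O(\lambda^{-\infty})$, by non-stationary phase. The left-hand side of \eqref{wkb} equals
\[
(-\Delta)^\gamma a(x)+\mathrm{p.v.}\int\big(1-e^{i\lambda(b(y)-b(x))}\big)\,a(y)\,k(x-y)\,dy.
\]
Given a compact $K\subset\OO$, take $a=\zeta\tilde w$, where $\zeta\in C_c^\infty(\OO)$ equals $1$ near $K$. For $x\in K$, one integration by parts gives
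\[
\int_\OO e^{i\lambda b(y)}(1-\zeta(y))\,\tilde w(y)\,k(x-y)\,dy=O(\lambda^{-1}).
\]
Taking real and imaginary parts, we obtain, locally uniformly in $\OO$,
\begin{align*}
\lambda^{-2\gamma}I^F_\lambda&\to|\nabla b|^{2\gamma}\tilde w&&\text{for }F(s)=1-\cos s,\\
\lambda^{1-2\gamma}I^F_\lambda&\to\gamma(2-2^{2\gamma-1})\big(2V\cdot\nabla\tilde w+\tilde w\operatorname{div}V\big)&&\text{for }F(s)=2\sin s-\sin2s.
\end{align*}
Both limits are smooth on $\Ob$, so they belong to $\cS$. Note that $2-2^{2\gamma-1}\ne0$.

The first limit shows that $\beta(b)|\nabla b|^{2\gamma}\in\cB$. Hence $\beta(b)^{1/\gamma}|\nabla b|^2w\in\G$. Let $\beta$ increase to the indicator of the regular values. Since $\nabla b=0$ a.e.\ on the preimage of a null set, we get $|\nabla b|^2w\in\cS$. By polarization, $\nabla b\cdot\nabla b'\in\cB$. The identity
\[
v_0^2\,\nabla b\cdot\nabla w=v_0\,\nabla b\cdot\nabla(v_0w)-\tfrac12w\,\nabla b\cdot\nabla(v_0^2)
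\]
and \eqref{div} then give $\nabla b\cdot\nabla w\in\cS$.

Near $\supp\tilde w$ we can write $V=h\nabla b$, where $h$ is a positive smooth function of $|\nabla b|^2$. Thus $h,1/h\in\cB$. The second limit shows that
\[
2h\,\nabla b\cdot\nabla\tilde w+\tilde w\,\nabla h\cdot\nabla b+h\,\tilde w\,\Delta b\in\cS.
\]
The first two terms are in $\cS$, so $\tilde w\Delta b\in\cS$. Let $\beta$ increase as before. Since $\Delta b=0$ a.e.\ on $\{\nabla b=0\}$, we obtain $\Delta b\in\cB$. Finally,
\[
w^4\Delta w=w\Big(\tfrac12w^2\Delta(w^2)-\tfrac14|\nabla(w^2)|^2\Big)\in\cS.
\]
Divide by $\eta+w^4$ and let $\eta\to0$. Since $\Delta w=0$ a.e.\ on $\{w=0\}$, we get $\Delta w\in\cS$.

\textbf{Step 4. Proof of \eqref{rad}.} Apply $\Delta^n$ to \eqref{cut}, and multiply by a second cutoff supported where the first equals $1$. This gives $\beta(b)\Delta^nU_c\in\cS$ for every smooth $\beta$ that vanishes near $c$. The function $\Delta^nk$ is a nonzero multiple of $|x|^{-d-2\gamma-2n}$. The distances between $\supp\beta(b)$ and $Z_c$ lie in a compact subinterval of $(0,\infty)$. On such an interval, the functions $r^{-d-2\gamma-2n}$, $n\ge0$, span a dense subspace of the continuous functions. Hence $\beta(b)K_n\omega_c\in\cS$ for every $n$. Letting $\beta\to1$ boundedly off $c$, we get
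\begin{equation}\label{Kom}
K_n\omega_c\in\cS.
\end{equation}

For the nonzero measure $\omega_c$ used to construct $v_0$, some $K_n\omega_c$ is nonzero. Then $P=K_{n+1}\omega_c\in\cS$ is a nonconstant polynomial, since $\Delta P$ is a nonzero multiple of $K_n\omega_c$. Now take any $w\in\cS$ and $b=P^2$, so that $\nabla b\ne0$ a.e. Integrating \eqref{Kom} over $c$, the coarea formula gives $K_nw\in\cS$.

Next, let $G_t$ be the convolution of $w1_\OO$ with the Gaussian heat kernel of $\R^d$. It is an entire function. On $\Ob$ it is a uniform limit of linear combinations of the $K_nw$, so it belongs to $\cS$. By \eqref{diff}, $\Delta^n(G_t^2)\in\cB$ for all $n$. By Pizzetti's formula, the mean of $G_t^2$ over the sphere of centre $x$ and radius $r$ is a series $\sum_nc_nr^{2n}\Delta^n(G_t^2)(x)$, which converges uniformly on $\Ob$. So this mean belongs to $\cB$. Integrating against $r^{2n+d-1}dr$ and letting $t\to0$, we obtain $K_n(w^2)\in\cB$. Taking $w=v_0(\eta+v_0^2)^{-1/2}$ and letting $\eta\to0$ gives $K_n1\in\cB$.

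\textbf{Step 5.} The a.e.\ limits of uniformly bounded sequences in $\cS$ form a linear subspace of $\G$. It contains the $\phi_j$. It is closed under triple products and, by \eqref{rad}, under the $K_n$. Hence it contains $\cE$.
\end{proof}

\section{Invariant measures, ergodicity and random attractors}\label{s5}

\subsection{Synchronization}

\begin{lemma}\label{lem:supp}
Let $w\in\G$, $u_0\in L^\infty$ and $\eps>0$. There is $t\in(0,\eps)$ such that
\[
\PP\big(\|u(t;u_0)-u_0-w\|_1<\eps\big)>0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rem}, $u_0+w$ is approximated in $L^1$ by finitely many kicks and free flows of arbitrarily small total duration. We reproduce each of these moves with positive probability.

In \eqref{mild}, $v(t)\to u_0$ in $L^1$ as $t\to0$, uniformly over paths with $\sup|\ell|\le R$. So, by Lemma \ref{lem:levy}(ii), each kick is reproduced with arbitrarily small error and duration.

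The solution with path $a_*t$ is the solution with forcing $Qa_*$ and path $0$. So, by Lemma \ref{lem:levy}(iii) and Theorem \ref{thm:wp}(a) and (d), a free flow of duration $h\le1$ is reproduced with error at most $Ch$. Here $C$ does not depend on the state.

The increments of $L$ are independent, and $L^1$-errors grow at most by the factor $e^{\kappa t}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $1\in\G$. There are $y_*\in L^\infty$ and $\pi_0>0$ such that
\[
\PP\big(u(2;u_0)\ge y_*\text{ for all }u_0\in\hh\big)\ge\pi_0,\qquad\PP\big(u(2;u_0)\le y_*\text{ for all }u_0\in\hh\big)\ge\pi_0.
\]
\end{lemma}

\begin{proof}
Let $y_\pm$ be the values at time $1$ of the solutions with initial data $\pm1$ and path $a_*t$. The difference $\rho\ge0$ of these solutions satisfies $\rho_t+A\rho\ge-C\rho$. By \eqref{hk}, $y_+-y_-\ge2c\,\delta^\gamma$ for some $c>0$. Put $y_*=(y_++y_-)/2$.

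Choose $R_0$ with $\PP(\sup_{[0,1]}|L|\le R_0)\ge1/2$. By \eqref{univ}, there is $R$ such that $|u(s;u_0)|\le R$ for all $u_0$, whenever $1/2\le s\le1$ and $\sup_{[0,s]}|L|\le R_0$. Let $0<\eps<1/2$. Lemma \ref{lem:supp}, with $w=R+1$, gives $t<\eps$ such that $\PP(\|u(t;-R)-1\|_1<\eps)>0$. The following three events are independent and have positive probability:
\[
\sup_{[0,1-t]}|L|\le R_0,\qquad\|u(1;1-t,-R)-1\|_1<\eps,\qquad\sup_{s\le1}|L(1+s)-L(1)-a_*s|<\eps.
\]
On their intersection, comparison gives $u(1;u_0)\ge y:=u(1;1-t,-R)$ for all $u_0$. By Theorem \ref{thm:wp}(a) and (d), and by \eqref{hk},
\[
u(2;u_0)\ge u(2;1,y)\ge u(2;1,1)-C\eps\delta^\gamma\ge y_+-2C\eps\delta^\gamma,
\]
with $C$ independent of $\eps$. For small $\eps$, the right-hand side is at least $y_*$. The second estimate is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Since the noise is not balanced, $1\in\cE$. By Theorem \ref{thm:rigid}, $1\in\G$, so Lemma \ref{lem:split} applies.

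\textbf{Step 1.} Let $\varphi$ be a bounded, continuous, nondecreasing function on $\hh$. Then so is $\mathsf P_t\varphi$, and Lemma \ref{lem:split} gives
\[
\pi_0\varphi(y_*)+(1-\pi_0)\inf\varphi\le\mathsf P_2\varphi\le\pi_0\varphi(y_*)+(1-\pi_0)\sup\varphi.
\]
Hence $\osc\mathsf P_t\varphi\le Ce^{-c_1t}\osc\varphi$ for some $c_1>0$. This is the argument of Dubins and Freedman \cite{DF}.

\textbf{Step 2.} By \eqref{univ}, the monotone limits $u^\pm(t)=\lim_{n\to\infty}u(t;\pm n)$ are bounded for $t>0$. They solve \eqref{eq} for $t>0$, and every solution lies between them. Put $\Theta(t)=\|u^+(t)-u^-(t)\|_1$. By Theorem \ref{thm:wp},
\[
\Theta(t+s)\le e^{\kappa s}\Theta(t),\qquad\Theta(t)\le C\quad\text{for }t\ge1.
\]
Let $B_n$ be the event that $|L(s)-L(n-1)|\le R_0$ for all $s\in[n-1,n]$. These events are independent, and each has probability at least $1/2$. On $B_n$ we have $|u^\pm(n)|\le R$. Applying Step 1 to $\varphi(u)=\int_\OO\arctan u\,dx$, we obtain
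\[
\E\big[\Theta(n)1_{B_n}\big]\le(1+R^2)\,\E\big[\varphi(u^+(n))-\varphi(u^-(n))\big]\le Ce^{-c_1n}.
\]
Fix $\vartheta\in(0,1)$ with $\kappa\vartheta<c_1(1-\vartheta)$. Distinguishing whether or not some $B_n$ with $(1-\vartheta)t\le n\le t$ occurs, we find
\[
\E\,\Theta(t)\le Ce^{\kappa\vartheta t}\sum_{n\ge(1-\vartheta)t}e^{-c_1n}+C2^{-\vartheta t}\le Ce^{-ct}.
\]
By Theorem \ref{thm:wp}(a), $\|u^+(t+1)-u^-(t+1)\|_\infty\le C\Theta(t)$. Together with Theorem \ref{thm:wp}(b), this proves \eqref{sync}.

\textbf{Step 3.} For fixed $t$, the sets $u(t;s,\hh)$ decrease as $s\to-\infty$. By \eqref{sync}, their diameters in $L^\infty$ tend to zero almost surely. So their closures shrink to one point $u_*(t)$. The process $u_*$ is adapted and stationary. By continuity of the cocycle, $u_*(t)=u(t;s,u_*(s))$. The estimate on $u(t;s,u_0)-u_*(t)$ now follows from \eqref{sync}. It implies the mixing estimate, and hence the uniqueness of $\mu$.
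\end{proof}

\subsection{Non-uniqueness for balanced noise}

Let $\overline\cE$ be the closure of $\cE$ in $\hh$.

\begin{lemma}\label{lem:inv}
The space $\overline\cE$ is invariant under $T(t)$. If $f$ is odd, every solution with $g=0$ and $u_0\in\overline\cE\cap L^\infty$ stays in $\overline\cE$, whatever the path $\ell$. If the noise is balanced, then $\overline\cE$ is orthogonal to $1$ and to $e_1$.
\end{lemma}

\begin{proof}
Put $k_n=\min(k,n)$ and $A_nw=\|k_n\|_{L^1(\R^d)}w-(k_n*w)|_\OO$. On bounded sets, $k_n$ is a uniform limit of polynomials in $|x|^2$. So the bounded operator $A_n$ preserves $\overline\cE$. The forms of the $A_n$ increase to the form of $A$. By the monotone convergence theorem for forms, $e^{-tA_n}\to T(t)$ strongly. Thus $T(t)\overline\cE\subset\overline\cE$, and in particular $A\phi_j\in\overline\cE$.

By polynomial approximation on $\cE$ and by continuity, $\overline\cE$ is preserved by odd Lipschitz functions. Since solutions are bounded, we may truncate an odd $f$ to such a function. The Picard iterates for \eqref{mild} then remain in $\overline\cE$.

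If the noise is balanced, then $(w,T(t)1)=(T(t)w,1)=0$ for $w\in\overline\cE$. Since $e^{\lambda_1t}T(t)1$ converges to a positive multiple of $e_1$, we get $(w,e_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\textbf{Step 1.} Let $u^0$ be the solution starting from $0$. By Lemma \ref{lem:inv}, it is orthogonal to $1$ and to $e_1$. It\^o's formula gives
\[
\frac d{dt}\E\|u^0\|_2^2\le-2(\lambda_2-\theta)\E\|u^0\|_2^2+C\eps\,\E\|u^0\|_2+C\eps^2.
\]
Hence $\E\|u^0(t)\|_2^2\le C\eps^2$ for all $t$.

On a time interval of length at most one, a solution starting from zero is bounded by $C\eps\sup|\ell|$, where $\ell$ is the increment of $L$. This follows from Lemma \ref{lem:kato}, applied to $\pm v$ with $r(t)=C\eps e^{Ct}\sup|\ell|$, because the cubic term has a favourable sign on $\{|v|>r\}$. By Theorem \ref{thm:wp}(a), $\|u^0(t)-u(t;t-1,0)\|_\infty\le C\|u^0(t-1)\|_2$ for $t\ge1$. With Doob's inequality, we conclude that
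\[
\sup_{t\ge0}\E\|u^0(t)\|_\infty^2\le C\eps^2.
\]

\textbf{Step 2.} Let $u^1$ be the solution starting from $1$. Then $\rho=u^1-u^0$ is nonnegative and bounded by a deterministic constant. It satisfies
\[
\rho_t+A\rho=\theta\big(1-3(u^0)^2-3u^0\rho-\rho^2\big)\rho.
\]
Therefore
\[
\frac d{dt}\log(\rho,e_1)\ge\theta-\lambda_1-5\theta\|u^0\|_\infty^2-3\theta\|\rho\|_\infty^2.
\]
Since $(\rho,e_1)$ is bounded above, for small $\eps$ we obtain
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E\|\rho(t)\|_\infty^2\,dt\ge\frac{\theta-\lambda_1-C\eps^2}{3\theta}>0.
\]
Moreover, $\|\rho(t+1)\|_\infty^2\le C\|\rho(t)\|_1=C(u^1(t),1)$. So the time averages of $\E(u^1(t),1)$ have a positive lower limit.

\textbf{Step 3.} By \eqref{univ} and \eqref{mild}, for $t\ge1$ every solution lies in a bounded subset of $\vv$ with probability close to one, uniformly in $t$. So its laws are tight in $\hh$. The second moments of $u^1$ are bounded. The Krylov--Bogolyubov argument thus gives an invariant measure under which $(u,1)$ has positive mean. Starting from $-1$ gives one with negative mean, and starting from $0$ gives one with mean zero.
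\end{proof}

\section{Balanced noise and symmetries}\label{s6}

In this section we assume the geometric hypothesis of Theorem \ref{thm:geo}, and we place the origin at the centroid of $\OO$.

\begin{proposition}\label{prop:geo}
Suppose that some $\phi_j$ is nonzero.
\begin{enumerate}
\item[(a)] If $1\notin\cS$, there is a sign-reversing symmetry.
\item[(b)] If $(\mathrm{id},1)$ is the only symmetry, then $\G=L^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cP$ and $\cQ$ be the sets of polynomials in $\cS$ and in $\cB$, viewed as functions on $\R^d$. By Theorem \ref{thm:rigid}, $\cP\ne\{0\}$, the relations \eqref{diff} hold for these two spaces, and $|x|^2\in\cQ$ because $K_11\in\cQ$. Thus both spaces are invariant under $x\cdot\nabla$, under $\Delta$, and under multiplication by $|x|^2$. It follows that they contain the homogeneous components and the harmonic components of their elements. Such spaces are close to the Laplacian algebras of Mendes and Radeschi \cite{MR}, but we argue directly.

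\textbf{Step 1. From polynomials to symmetries.} Suppose that an isometry $\sigma$ satisfies $P\circ\sigma=\epsilon P$ for all $P\in\cP$. For $w\in\cS$ we have $K_nw\in\cP$. So all the $K_n$, taken over $\R^d$, annihilate $(w1_\OO)\circ\sigma-\epsilon w1_\OO$, and this function vanishes a.e. Taking $w=v_0$ gives $\sigma\OO=\OO$, since $\OO$ is the interior of its closure. Taking $w=F(\phi_j)$ gives $\phi_j\circ\sigma=\epsilon\phi_j$. Hence $(\sigma,\epsilon)$ is a symmetry.

Let $r\ge1$ be the largest dimension of the spaces $H_x=\{\nabla q(x):q\in\cQ\}$. Let $D_*$ be the set of $x$ such that $\dim H_x=r$ and $P(x)\ne0$ for some $P\in\cP$. It is open and has full measure.

\textbf{Step 2. The case $r=d$.} We claim the following:
\begin{equation}\label{link}
\begin{gathered}
\text{if }x\in D_*\text{ and }P(y)=\epsilon P(x)\text{ for all }P\in\cP,\\
\text{then there is a symmetry }(\sigma,\epsilon)\text{ with }\sigma x=y.
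\end{gathered}
\end{equation}
Since $\cQ\cP\subset\cP$, we have $q(y)=q(x)$ for all $q\in\cQ$. Applying this to $\nabla q\cdot\nabla q'$, we find an orthogonal matrix $R$ with $R\nabla q(x)=\nabla q(y)$ for all $q\in\cQ$.

Fix $P\in\cP$, and put $T_n(q_1,\dots,q_n)=D^nP(\nabla q_1,\dots,\nabla q_n)$. Then
\[
T_{n+1}(q,\dots,q)=\nabla q\cdot\nabla T_n(q,\dots,q)-\tfrac n2\,T_n(|\nabla q|^2,q,\dots,q).
\]
By induction and polarization, every $T_n$ takes values in $\cP$. Evaluating at $x$ and at $y$ gives
\[
D^nP(y)(R\xi,\dots,R\xi)=\epsilon D^nP(x)(\xi,\dots,\xi),\qquad\xi\in H_x=\R^d.
\]
By Taylor's formula, $P(y+R\xi)=\epsilon P(x+\xi)$. Step 1 now proves \eqref-free claim above, with $\sigma(x+\xi)=y+R\xi$.

To prove (a), suppose that $1\notin\cS$. Since $K_0\cS\subset\cS$, every element of $\cS$ has integral zero. Let $x\in D_*\cap\OO$, and suppose that no $y\in\Ob$ satisfies $P(y)=-P(x)$ for all $P\in\cP$. By compactness, there is $\mathbf P=(P_1,\dots,P_n)\in\cP^n$ with $-\mathbf P(x)\notin\mathbf P(\Ob)$. Let $\zeta\ge0$ be a smooth bump, positive at $\mathbf P(x)$ and supported close to it. Then $\zeta(\mathbf P)-\zeta(-\mathbf P)$ is a nonnegative, nonzero element of $\cS$, a contradiction. So such a $y$ exists, and \eqref{link} gives a sign-reversing symmetry.

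In the situation of (b), part (a) gives $1\in\cP$, so $\cP$ is an algebra. By \eqref{link}, it separates the points of $D_*$. By the Stone--Weierstrass theorem and truncation, every continuous function on $\Ob$ is a bounded a.e.\ limit of elements of $\cS$. Hence $\G=L^\infty$.

\textbf{Step 3. When $r<d$ can occur.} The quadratic component of $K_21$ is $4Mx\cdot x$ plus a multiple of $|x|^2$. So $Mx\cdot x\in\cQ$, and by \eqref{diff}, $M^nx\cdot x\in\cQ$ for all $n$. If $M$ has simple eigenvalues, the gradients of these forms span $\R^d$ at almost every point, and $r=d$. It remains to consider $r<d\le3$.

\textbf{Step 4. The case $r=1$, $d\ge2$.} Since $|x|^2\in\cQ$, every element of $\cQ$ is radial. For $P\in\cP$, the polynomial $P^2$ is radial, and so is $P$, because spheres are connected. By Step 1, all rotations are symmetries, which excludes the situation of (b). A suitable power of $\Delta$ maps a nonzero radial polynomial to a nonzero constant. So $1\in\cS$, which excludes the situation of (a).

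\textbf{Step 5. The case $r=2$, $d=3$.} Take a homogeneous non-radial $q\in\cQ$, and a point of the unit sphere where its tangential gradient $\nabla_Sq$ is nonzero. Since $r=2$, near this point every element of $\cQ$ is, on the sphere, a function of $q$. By \eqref{diff} and homogeneity, this applies to $|\nabla_Sq|^2$ and to $\Delta_Sq$. So the level curves of $q$ near the point are parallel and have constant geodesic curvature. They are therefore arcs of coaxial circles.

Consequently every homogeneous element of $\cQ$ is invariant under the rotations about their common axis, locally and hence globally. The same holds for every $P\in\cP$, since $P^2\in\cQ$. By Step 1, these rotations are symmetries, which excludes the situation of (b).

The space $\cP$ is thus spanned by products of powers of $|x|^2$ with zonal harmonics that belong to $\cP$. Suppose that $\cP$ contains a zonal harmonic $Y$ of even degree $n\ge2$. On the sphere, $|Y|$ is maximal only at the two poles, and $Y$ has the same sign at both. So $\int_{S^2}Y^{2l+1}\ne0$ for large $l$. A suitable power of $\Delta$ then maps $Y^{2l+1}\in\cP$ to a nonzero constant. Hence, if $1\notin\cS$, only odd degrees occur, and $P(-x)=-P(x)$ for all $P\in\cP$. Step 1 now proves (a).
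\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
(i) We may assume that some $\phi_j$ is nonzero. If $(\sigma,-1)$ is a symmetry, then $w\circ\sigma=-w$ for every $w\in\cE$, so the noise is balanced. Conversely, suppose that it is balanced. Since the assertion involves neither $f$ nor $L$, take $f(u)=u^3$. By Lemma \ref{lem:inv}, every state in $\cR_t(0)$ has integral zero. By Lemma \ref{lem:rem}, $1\notin\G$. Proposition \ref{prop:geo}(a) now gives a sign-reversing symmetry.

(ii) The first assertion follows from Proposition \ref{prop:geo}(b) and Lemma \ref{lem:supp}. By (i) and Theorem \ref{thm:mix}, $\mu$ exists, and it is carried by $L^\infty$. Let $u_1\in L^\infty$. For small $h$, the state $u(h;u_1)$ is close to $u_1$ in $\hh$ with positive probability. The solution map at time $h$ is Lipschitz from $L^1$ to $\hh$. So every $\hh$-neighbourhood of $u_1$ is reached with positive probability, at some time, from any bounded $u_0$. Take a bounded $u_0\in\supp\mu$. By the Feller property and invariance, $\mu$ charges each of these neighbourhoods.
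\end{proof}

\section{Example: fractional stochastic Chafee--Infante equations}\label{s7}

Consider
\begin{equation}\label{CI}
du+(-\Delta)^\gamma u\,dt+\theta(u^3-u)\,dt=\eps\,\phi\,dL(t),\qquad\theta,\eps>0.
\end{equation}
Here $\phi\ne0$ satisfies (H2), and $L$ is one real two-sided L\'evy process. For instance, $L$ may be a Brownian motion, a symmetric stable process of any index, or the difference of two independent Poisson processes.

Let $\OO=(-1,1)$. If $\phi$ is not odd, then \eqref{CI} synchronizes exponentially fast for all $\gamma$, $\theta$ and $\eps$. If $\phi$ is odd and $L$ is square integrable, uniqueness of the invariant measure fails for $\lambda_1<\theta<\lambda_2$ and small $\eps$.

Now let $d=2$ or $d=3$, and suppose that the identity is the only isometry of $\OO$. Then \emph{every} nonzero $\phi\in C_c^\infty(\OO)$ makes \eqref{CI} exponentially mixing, for all $\gamma$, $\theta$ and $\eps$, and the invariant measure has full support. This holds even if $\OO$ is disconnected and $\phi$ is supported in a small ball. For $\gamma=1$ that statement is false, since a component that does not meet $\supp\phi$ keeps its stable equilibria.

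\begin{remark}\label{rem:six}
In high dimension, a balanced noise need not have a sign-reversing symmetry. Let $\OO$ be the unit ball of $\R^6=\mathbb C^3$, and consider Cartan's isoparametric polynomial
\[
F(z)=|z|^4-2\,|z_1^2+z_2^2+z_3^2|^2.
\]
It satisfies $\Delta F=0$ and $|\nabla F|^2=16|z|^6$. Let $\phi=\zeta(|z|)F(z)$, with $0\ne\zeta\in C_c^\infty(0,1)$.

The span of the polynomials $|z|^{2l}F^n$ with $n$ odd is invariant under $\Delta$ and contains no nonzero constant. So it is spanned by products of powers of $|z|^2$ with harmonic polynomials of positive degree that belong to it. By the Funk--Hecke formula, every element of $\cE$ is a sum of radial functions times odd powers of $F$, and it has mean zero on each sphere. Thus the noise is balanced.

A sign-reversing symmetry would exchange the subsets $\{F=1\}$ and $\{F=-1\}$ of $S^5$. The first is homeomorphic to $SO(3)$, and the second is an $S^2$-bundle over the circle. Their fundamental groups differ, so there is no such symmetry.
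\end{remark}

\section{Appendix}\label{s8}

\begin{proof}[Proof of Lemma \ref{lem:levy}]
(i) By (H3), $\Gamma$ lies in no closed half-space through the origin. So the convex cone it generates is $\R^m$. For $z\in\Gamma$, write $-z=\sum\alpha_iz_i$ with $\alpha_i\ge0$ and $z_i\in\Gamma$. By Dirichlet's theorem, there is $n\ge1$ such that each $n\alpha_i$ is as close as we wish to an integer $n_i\ge0$. Then $(n-1)z+\sum n_iz_i\in\Gamma$ is close to $-z$. Since $\Gamma$ is closed, $-z\in\Gamma$.

For the other two parts we use a standard consequence of the Mecke formula. Suppose that a set of paths on $[0,T]$ has positive probability. Add to its members finitely many jumps, with times and sizes ranging over prescribed neighbourhoods of given points of $[0,T]\times(\supp\nu\setminus\{0\})$. Then the resulting set also has positive probability.

(ii) Approximate $z$ by $\xi+z_1+\dots+z_n$, with $\xi$ in the range of $\Sigma$ and $z_i\in\supp\nu\setminus\{0\}$. For small $t$, the non-Gaussian part of $L$ is uniformly small on $[0,t]$ with positive probability. Independently, the Gaussian part stays close to the linear path from $0$ to $\xi$ with positive probability. Now add $n$ jumps close to $z_1,\dots,z_n$.

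(iii) For $\eta\le1$, let $a_\eta=a_1-\int_{\eta<|z|\le1}z\,\nu(dz)$ be the drift in the L\'evy--It\^o decomposition in which the jumps of size at most $\eta$ are compensated. On the subspace
\[
E=\Big\{\xi:\int_{|z|\le1}|\xi\cdot z|\,\nu(dz)<\infty\Big\},
\]
the limit $\lim_{\eta\to0}\xi\cdot a_\eta$ exists and is linear in $\xi$. Choose $a_*$ so that this limit equals $\xi\cdot a_*$.

Fix $\eps<1$, and let $\mathcal C$ be the convex cone generated by $0$ and $\supp\nu\cap\{|z|\le\eps\}$. We claim that $\operatorname{dist}(a_*-a_\eta,\mathcal C)\to0$ as $\eta\to0$. If not, there are $c>0$, $\eta_n\to0$ and unit vectors $\xi_n\to\xi$ such that $\xi_n\cdot z\le0$ on $\mathcal C$ and $\xi_n\cdot(a_*-a_{\eta_n})\ge c$. This means that
\[
\int_{\eta_n<|z|\le\eps}|\xi_n\cdot z|\,\nu(dz)\le\xi_n\cdot(a_*-a_\eps)-c.
\]
By Fatou's lemma, $\xi\in E$ and $\int_{|z|\le\eps}|\xi\cdot z|\,\nu(dz)\le\xi\cdot(a_*-a_\eps)-c$. But by the choice of $a_*$, this integral equals $\xi\cdot(a_*-a_\eps)$. This contradiction proves the claim.

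By Carath\'eodory's theorem, for small $\eta$ the vector $a_*-a_\eta$ is within $\eps/T$ of a sum $\sum_{i\le m}\alpha_iz_i$, with $\alpha_i\ge0$, $z_i\in\supp\nu$ and $|z_i|\le\eps$. For small $\eta$, we also have $\sup_{t\le T}|L(t)-a_\eta t|\le\eps$ with positive probability. Indeed, it suffices that no jump exceeds $\eta$ and that the Gaussian part and the compensated small jumps are small, and the last condition has positive probability by Doob's inequality. Adding jumps close to those of $\sum_i\lfloor\alpha_it\rfloor z_i$, we obtain paths within $(2m+3)\eps$ of $a_*t$ on $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, \emph{Comm. Math. Phys.} 265 (2006), 673--697.

\bibitem{BF} H. Brezis and A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, \emph{J. Math. Pures Appl.} 62 (1983), 73--97.

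\bibitem{BS} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, \emph{Comm. Math. Phys.} 379 (2020), 1001--1034.

\bibitem{CCLR} T. Caraballo, H. Crauel, J.~A. Langa and J.~C. Robinson, The effect of noise on the Chafee--Infante equation: a nonlinear case study, \emph{Proc. Amer. Math. Soc.} 135 (2007), 373--382.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, \emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.

\bibitem{CS} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, \emph{Dyn. Syst.} 19 (2004), 127--144.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, All functions are locally $s$-harmonic up to a small error, \emph{J. Eur. Math. Soc.} 19 (2017), 957--966.

\bibitem{DF} L.~E. Dubins and D.~A. Freedman, Invariant probabilities for certain Markov processes, \emph{Ann. Math. Statist.} 37 (1966), 837--848.

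\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, \emph{Ann. Probab.} 45 (2017), 1325--1350.

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem{GHM} N.~E. Glatt-Holtz, D.~P. Herzog and J.~C. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, \emph{Ann. PDE} 4 (2018), Paper 16.

\bibitem{HM} M. Hairer and J.~C. Mattingly, A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs, \emph{Electron. J. Probab.} 16 (2011), 658--738.

\bibitem{LXZ} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic Allen--Cahn equation with localized white noise, arXiv:2605.06009.

\bibitem{MR} R.~A.~E. Mendes and M. Radeschi, Laplacian algebras, manifold submetries, and the inverse invariant theory problem, \emph{Geom. Funct. Anal.} 30 (2020), 536--573.

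\bibitem{PZZ} X. Peng, J. Zhai and T. Zhang, Ergodicity for 2D Navier--Stokes equations with a degenerate pure jump noise, arXiv:2405.00414.

\bibitem{Si} T. Simon, Sur les petites d\'eviations d'un processus de L\'evy, \emph{Potential Anal.} 14 (2001), 155--173.

\bibitem{Ta} M.~E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem{WY} B. Wang and L. Yang, Large deviations of invariant measures of fractional reaction-diffusion equations driven by multiplicative noise on $\R^n$, arXiv:2610.17491.

\bibitem{WYZZ} J. Wang, H. Yang, J. Zhai and T. Zhang, Irreducibility and ergodicity of SPDEs driven by pure jump noise, arXiv:2207.11488.

\bibitem{XCV} J. Xu, T. Caraballo and J. Valero, Dynamics and large deviations for fractional stochastic partial differential equations with L\'evy noise, \emph{SIAM J. Math. Anal.} 56 (2024), 1016--1067.

\end{thebibliography}

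\end{document}
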